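\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\dz}{\,\mathbf{d}z}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Inner variations without trajectories]
{The Dirichlet Principle for Inner Variations without Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Sobolev mapping of a plane domain is called \emph{Hopf harmonic} if its
Dirichlet energy is stationary under changes of the independent variable.
Iwaniec and Onninen proved that, in a simply connected domain, no compactly
supported change of variables lowers the energy of such a mapping. We give a
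short self-contained proof. It consists of integrating one pointwise
inequality, obtained by joining each point to its image by a geodesic of an
explicit smooth conformal metric. No trajectories of quadratic differentials,
measured foliations or auxiliary harmonic maps are needed. The same argument
applies in every plane domain to changes of variables homotopic to the
identity relative to the boundary, and an example shows that this restriction
cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Adding a test function to an elastic deformation may destroy its injectivity.
Composing it with a diffeomorphism of the reference domain does not. This is
why inner variations are the natural ones in hyperelasticity. The energy,
however, is not quadratic in the change of variables, and it is far from
evident that a stationary mapping should be a minimal one. For the planar
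Dirichlet integral this was established by Iwaniec and Onninen \cite{IO}. Our
purpose is to simplify the proof.

\subsection{Planar Energy and Hopf Harmonics}
Let $\Omega\subset\C$ be a domain and $h\in\mathscr W^{1,2}_{\rm loc}(\Omega,\C)$.
With $\mathbf{d}z$ denoting the area element, the Dirichlet energy is
\[
\E[h]=\int_\Omega\big(|h_z|^2+|h_{\bar z}|^2\big)\dz\;\in[0,\infty].
\]
We write $\E_K[h]$ for the same integral over a subset $K$.

\begin{definition}[Inner Variation]
A \emph{change of variables} is a $\mathscr C^\infty$-diffeomorphism $f$ of
$\Omega$ onto itself that equals the identity near $\partial\Omega$. As in
\cite{IO}, this means outside a compact set $K\subset\Omega$. The corresponding
\emph{inner variation} of $h$ is $H=h\circ f^{-1}$.
\end{definition}

Note that $f(K)=K$ and that $J=|f_z|^2-|f_{\bar z}|^2$ is positive. The change
in energy is given by a standard formula, see Section \ref{SecFormula}:
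\begin{equation}\label{Formula}
\E_K[H]-\E_K[h]
=2\int_\Omega\big(|h_z|^2+|h_{\bar z}|^2\big)\frac{|f_{\bar z}|^2}{J}\dz
-4\re\int_\Omega\varphi\,\frac{\overline{f_z}\,f_{\bar z}}{J}\dz ,
\end{equation}
where $\varphi=h_z\overline{h_{\bar z}}$ is the \emph{Hopf product}.

\begin{definition}[Hopf Harmonics]
The mapping $h$ is \emph{Hopf harmonic} if its Hopf product is holomorphic in
$\Omega$.
\end{definition}

\subsection{Dirichlet Principle}
The following is the main theorem of \cite{IO} (Theorem 1.12 there; we use the
numbering of the arXiv version), with a remainder term displayed.

\begin{theorem}[Dirichlet Principle]\label{Main}
Let $\Omega\subset\C$ be simply connected and let $h$ be Hopf harmonic in
$\Omega$. Then $\E[h]\leqslant\E[H]$ for every inner variation
$H=h\circ f^{-1}$. More precisely,
\begin{equation}\label{Principle}
\E[H]\;\geqslant\;\E[h]
+2\int_\Omega\big(|h_z|-|h_{\bar z}|\big)^2\,\frac{|f_{\bar z}|^2}{J}\dz .
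\end{equation}
\end{theorem}

Question 1.13 of \cite{IO} asks about domains of higher connectivity. We say
that $f$ is \emph{homotopic to the identity relative to the boundary} if the
two are joined by a homotopy $f_s\colon\Omega\to\Omega$, $0\leqslant s\leqslant1$,
in which every $f_s$ equals the identity outside one fixed compact set.

\begin{theorem}[Arbitrary Domains]\label{Multi}
Inequality \eqref{Principle} holds for Hopf harmonics in every domain
$\Omega\subset\C$, provided that $f$ is homotopic to the identity relative to
the boundary. Without this proviso it can fail in an annulus.
\end{theorem}

The second order result of \cite[Theorem 1.10 and Lemma 1.11]{IO}, which has a
separate proof there, comes out as a limiting case.

\begin{corollary}[Infinitesimal Dirichlet Principle]\label{Infinitesimal}
If $h$ is Hopf harmonic in a domain $\Omega$ and
$\eta\in\mathscr C^\infty_0(\Omega)$, then
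\[
\Big|\int_\Omega\varphi\,\eta_z\,\eta_{\bar z}\dz\Big|
\leqslant\int_\Omega|\varphi|\,|\eta_{\bar z}|^2\dz
\leqslant\frac12\int_\Omega\big(|h_z|^2+|h_{\bar z}|^2\big)|\eta_{\bar z}|^2\dz .
\]
\end{corollary}

\subsection{Earlier Work}
Subtracting the remainder term from \eqref{Formula} reduces both theorems to
the estimate
\begin{equation}\label{RS}
\Big|\int_\Omega\varphi\,\frac{\overline{f_z}\,f_{\bar z}}{J}\dz\Big|
\;\leqslant\;\int_\Omega|\varphi|\,\frac{|f_{\bar z}|^2}{J}\dz
\qquad\text{for holomorphic }\varphi .
\end{equation}
This is a form of the main inequality of Reich and Strebel \cite{RS}, see also
\cite{Ga}. The positive part of Theorem \ref{Multi} can therefore be deduced
from classical Teichm\"uller theory as well. Our contribution is the proof of
\eqref{RS}, which contains the whole difficulty. We know of three earlier
approaches.

The first is the length-area method, used in \cite{RS,CIKO,IO}. The version in
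\cite{IO} draws three facts from Strebel's book \cite{St}: noncritical
trajectories of $\varphi\,dz^2$ are cross-cuts, they minimize length in the
singular metric $|\varphi|\,|dz|^2$, and they organize almost all of $\Omega$
into strips.

The second reads \eqref{RS} as the minimizing property of the projection onto
the leaf space of $\varphi\,dz^2$, see \cite{Wo,MS} and the recent
\cite[Lemma 7.3]{MY}. It requires showing that the leaf space is an
$\mathbb R$-tree, together with the theory of harmonic maps into such spaces.
Related to it is Kuwert's use of harmonic maps into flat cone surfaces
\cite{Ku}.

The third is the closest to ours. Coron and H\'elein \cite{CH} showed that
harmonic diffeomorphisms of surfaces minimize the energy, by splitting the
target metric into a conformal part and a nonpositively curved part. To reach
\eqref{RS} in this way one constructs nonconformal metrics with a prescribed
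Hopf differential, controls their curvature, and applies the minimizing
property of harmonic maps into them, which goes back to Hartman \cite{Ha}.

We borrow two ideas from these works. One is convexity along a geodesic
homotopy, as in \cite{Ha,CH}. The other is the use of the Jacobian as a weight
in the Cauchy--Schwarz inequality, as in every length-area argument. Here they
are applied at a single point and in a conformal metric, so that none of the
constructions above is needed.

\subsection{A Pointwise Inequality}
Call a smooth function $\rho>0$ on $\Omega$ an \emph{admissible weight} if
$\log\rho$ is subharmonic and the metric $\rho\,|dz|^2$ is complete. Let
$\exp_z v$ be the position at time $1$ of the geodesic of this metric that
leaves $z$ with velocity $v\in\C$. The heart of the proof is the following
lemma, in which neither $h$ nor $\varphi$ appears.

\begin{lemma}[Pointwise Inequality]\label{Key}
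Let $\rho$ be an admissible weight and $f$ a change of variables in a domain
$\Omega$. Suppose that $f(z)=\exp_zV(z)$ for some
$V\in\mathscr C^\infty_0(\Omega)$. Then
\begin{equation}\label{Pointwise}
\rho\,\Big|V_{\bar z}-\frac{\overline{f_z}\,f_{\bar z}}{J}\Big|
\;\leqslant\;\rho\,\frac{|f_{\bar z}|^2}{J}
+\frac{(\rho\circ f)J-\rho}{2}-\re\,(\rho V)_z .
\end{equation}
\end{lemma}

The last two terms have integral zero, and so does $\varphi V_{\bar z}$. Thus
\eqref{RS} will follow once $|\varphi|$ is approximated from above by
admissible weights.

\section{Proof of Formula (\ref{Formula})}\label{SecFormula}

Differentiate $h=H\circ f$ and solve for the derivatives of $H$ at $w=f(z)$:
\[
J\,H_w=h_z\overline{f_z}-h_{\bar z}\overline{f_{\bar z}},\qquad
J\,H_{\bar w}=h_{\bar z}f_z-h_zf_{\bar z}.
\]
Since $|f_z|^2+|f_{\bar z}|^2=J+2|f_{\bar z}|^2$, this gives
\[
\big(|H_w|^2+|H_{\bar w}|^2\big)J
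=\big(|h_z|^2+|h_{\bar z}|^2\big)\Big(1+\frac{2|f_{\bar z}|^2}{J}\Big)
-4\re\Big(\varphi\,\frac{\overline{f_z}\,f_{\bar z}}{J}\Big).
\]
Integration over $K=f(K)$ yields \eqref{Formula}, because $f_{\bar z}=0$
outside $K$. \qed

\section{Two Facts about Geodesics}

Both facts are textbook material \cite[Chapters 5 and 7]{dC}. We include the
proofs in complex notation.

Let $\rho=e^u$ be an admissible weight, so that $u_{z\bar z}\geqslant0$. For
vector fields $X,Y$ along a curve $\gamma=\gamma(t)$, put
\[
\langle X,Y\rangle=\rho(\gamma)\re\big(X\overline Y\big),\qquad
\|Y\|^2=\langle Y,Y\rangle,\qquad
\nabla Y=\dot Y+u_z(\gamma)\,\dot\gamma\,Y .
\]
Then $\frac{d}{dt}\langle X,Y\rangle=\langle\nabla X,Y\rangle+\langle X,\nabla Y\rangle$.
Geodesics are the solutions of
\begin{equation}\label{Geodesic}
\ddot\gamma+u_z(\gamma)\,\dot\gamma^2=0 .
\end{equation}
They have constant speed and, by completeness, exist for all time.

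\begin{lemma}[Convexity]\label{Convex}
Let $\gamma_s$ be a smooth family of geodesics and let
$Y=\partial_s\gamma_s|_{s=0}$. Then $\|Y(t)\|$ is a convex function of $t$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_0$. Differentiating \eqref{Geodesic} in $s$ gives the
first line below, and the definition of $\nabla$ together with
\eqref{Geodesic} gives the second:
\begin{align*}
0&=\ddot Y+2u_z\dot\gamma\,\dot Y+u_{zz}\dot\gamma^2\,Y
+u_{z\bar z}\,\dot\gamma^2\,\overline Y,\\
\nabla^2Y&=\ddot Y+2u_z\dot\gamma\,\dot Y+u_{zz}\dot\gamma^2\,Y
+u_{z\bar z}\,|\dot\gamma|^2\,Y .
\end{align*}
Hence $\langle\nabla^2Y,Y\rangle
=\rho\,u_{z\bar z}\big(|\dot\gamma|^2|Y|^2-\re(\dot\gamma^2\,\overline Y{}^2)\big)\geqslant0$.
For $\delta>0$ the function $N=(\|Y\|^2+\delta)^{1/2}$ therefore satisfies
\[
N^3\ddot N=N^2\big(\|\nabla Y\|^2+\langle\nabla^2Y,Y\rangle\big)
-\langle\nabla Y,Y\rangle^2\geqslant0 .
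\]
Let $\delta\to0$.
\end{proof}

\begin{lemma}[Cartan--Hadamard]\label{Hadamard}
If $\Omega$ is simply connected, then $(z,v)\mapsto(z,\exp_zv)$ is a
diffeomorphism of $\Omega\times\C$ onto $\Omega\times\Omega$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Convex} to $\gamma_s(t)=\exp_z\big(t(v+sw)\big)$. Here
$Y(0)=0$, $\dot Y(0)=w$, and $Y(1)$ is the derivative of $\exp_z$ at $v$ in the
direction $w$. By convexity,
\[
\|Y(1)\|\geqslant\lim_{t\to0^+}\|Y(t)\|/t=\sqrt{\rho(z)}\,|w| .
\]
Thus $\exp_z\colon\C\to\Omega$ is a local diffeomorphism, and a partial lift of
a path of finite length has finite Euclidean length. Such a lift has an
endpoint, from which it can be continued. So paths lift, and $\exp_z$ is a
covering map. As $\Omega$ is simply connected, $\exp_z$ is bijective. The map
in the statement is then a bijective local diffeomorphism.
\end{proof}

\section{Proof of Lemma \ref{Key}}

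Fix $z\in\Omega$ and $\tau\in\C$ with $|\tau|=1$. Apply Lemma \ref{Convex} to
the geodesics
\[
\gamma_s(t)=\exp_{z+s\tau}\big(tV(z+s\tau)\big),
\]
which run from $z+s\tau$ to $f(z+s\tau)$. We have
\[
Y(0)=\tau,\qquad
\nabla Y(0)=(V_z+u_zV)\,\tau+V_{\bar z}\,\bar\tau,\qquad
Y(1)=f_z\tau+f_{\bar z}\bar\tau .
\]
The convex function $\|Y(t)\|$ lies above its tangent line at $t=0$. At $t=1$
this says that
\[
\|Y(0)\|^2+\langle\nabla Y(0),Y(0)\rangle\leqslant\|Y(0)\|\,\|Y(1)\| .
\]
Writing out both sides and using $ab\leqslant\frac12(a^2/J+b^2J)$, we obtain
\begin{align*}
\rho+\re\,(\rho V)_z+\rho\re\big(V_{\bar z}\,\bar\tau^2\big)
&\leqslant\sqrt{\rho}\;|f_z\tau+f_{\bar z}\bar\tau|\,\sqrt{\rho\circ f}\\
&\leqslant\frac{\rho\,|f_z\tau+f_{\bar z}\bar\tau|^2}{2J}
+\frac{(\rho\circ f)J}{2}.
\end{align*}
Now $|f_z\tau+f_{\bar z}\bar\tau|^2
=J+2|f_{\bar z}|^2+2\re\big(\overline{f_z}f_{\bar z}\,\bar\tau^2\big)$.
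Consequently,
\[
\rho\,\re\Big[\Big(V_{\bar z}-\frac{\overline{f_z}\,f_{\bar z}}{J}\Big)\bar\tau^2\Big]
\leqslant\rho\,\frac{|f_{\bar z}|^2}{J}
+\frac{(\rho\circ f)J-\rho}{2}-\re\,(\rho V)_z .
\]
The maximum over $\tau$ is \eqref{Pointwise}. \qed

\section{Proof of Theorem \ref{Main}}\label{SecMain}

\subsection{The Weight}
Every plane domain has an admissible weight $\lambda$. Take $\lambda=1$ in
$\C$, take $\lambda=|z-a|^{-2}$ in $\C\setminus\{a\}$, and in all other cases
let $\lambda\,|dz|^2$ be the Poincar\'e metric. For holomorphic $\varphi$ and
$\varepsilon>0$, set
\[
\rho=\sqrt{|\varphi|^2+\varepsilon^2\lambda^2}.
\]
This weight is smooth, and it defines a complete metric because
$\rho\geqslant\varepsilon\lambda$. To see that $\log\rho$ is subharmonic,
observe that for smooth $\sigma>0$ the Hermitian matrix
\[
M(\sigma)=\begin{pmatrix}\sigma&\sigma_{\bar z}\\
\sigma_z&\sigma_{z\bar z}\end{pmatrix}
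\]
has determinant $\sigma^2(\log\sigma)_{z\bar z}$. It is thus positive
semidefinite exactly when $\log\sigma$ is subharmonic. Both terms of
\[
M(\rho^2)=\begin{pmatrix}\varphi\\ \varphi'\end{pmatrix}
\begin{pmatrix}\overline{\varphi}&\overline{\varphi'}\end{pmatrix}
+\varepsilon^2M(\lambda^2)
\]
are positive semidefinite, so $\rho$ is admissible.

\subsection{The Test Function}\label{SecTest}
By Lemma \ref{Hadamard}, the equation $f(z)=\exp_zV(z)$ defines a smooth
function $V$. It vanishes wherever $f(z)=z$, so
$V\in\mathscr C^\infty_0(\Omega)$. This is our only use of simple connectivity.

\subsection{Integration}
Every term of \eqref{Pointwise} has compact support. We have
$\int_\Omega(\rho V)_z\dz=0$, and $\int_K(\rho\circ f)J\dz=\int_K\rho\dz$ since
$f(K)=K$. Moreover $\int_\Omega\varphi V_{\bar z}\dz=0$, since $\varphi$ is
holomorphic. As $|\varphi|\leqslant\rho$, Lemma \ref{Key} gives
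\[
\Big|\int_\Omega\varphi\,\frac{\overline{f_z}\,f_{\bar z}}{J}\dz\Big|
\leqslant\int_\Omega\rho\,
\Big|V_{\bar z}-\frac{\overline{f_z}\,f_{\bar z}}{J}\Big|\dz
\leqslant\int_\Omega\rho\,\frac{|f_{\bar z}|^2}{J}\dz .
\]
The function $V$, which depends on $\varepsilon$, is absent from the two outer
terms. Since $\rho\leqslant|\varphi|+\varepsilon\lambda$, letting
$\varepsilon\to0$ proves \eqref{RS}.

Finally, take $\varphi=h_z\overline{h_{\bar z}}$ and insert \eqref{RS} into
\eqref{Formula}:
\[
\E_K[H]-\E_K[h]\geqslant
2\int_\Omega\big(|h_z|^2+|h_{\bar z}|^2-2|h_z|\,|h_{\bar z}|\big)
\frac{|f_{\bar z}|^2}{J}\dz .
\]
Outside $K$ we have $H=h$, and \eqref{Principle} follows. \qed

\begin{remark}
Suppose that $\E[h]<\infty$ and that the Jacobian of $h$ is nonzero almost
everywhere. By \eqref{Principle}, the equality $\E[H]=\E[h]$ then forces $f$ to
be holomorphic, hence the identity. Compare \cite[Theorem 9.1]{IO}.
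\end{remark}

\section{Domains of Higher Connectivity}

\subsection{Proof of Theorem \ref{Multi}}
Only the construction of $V$ in Section \ref{SecTest} has to be changed. Let
$\pi\colon\widetilde\Omega\to\Omega$ be the holomorphic universal covering,
where $\widetilde\Omega$ is the disk or the plane. Give $\widetilde\Omega$ the
admissible weight $(\rho\circ\pi)|\pi'|^2$. Lift the homotopy $f_s$, starting
from the identity of $\widetilde\Omega$. It ends at a smooth lift $\tilde f$ of
$f$. By uniqueness of lifts, $\tilde f$ commutes with the deck transformations
and fixes every point lying over the complement of a compact subset of
$\Omega$.

Lemma \ref{Hadamard} provides a unique, and smooth, $\widetilde V$ with
$\tilde f(p)=\exp_p\widetilde V(p)$. Deck transformations are isometries, so by
uniqueness $\pi'(p)\widetilde V(p)$ depends only on $z=\pi(p)$. Call this value
$V(z)$. Then $V\in\mathscr C^\infty_0(\Omega)$ and $f(z)=\exp_zV(z)$. The rest
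of Section \ref{SecMain} now gives \eqref{RS} and \eqref{Principle}. The
counterexample is in Section \ref{SecTwist}. \qed

\subsection{Proof of Corollary \ref{Infinitesimal}}
For small real $t$, the map $f=z+t\eta$ is a change of variables, and
$f_s=z+st\eta$ is a homotopy of the required kind. Hence \eqref{RS} applies.
Uniformly in $\Omega$,
\[
\frac{\overline{f_z}\,f_{\bar z}}{J}
=t\,\eta_{\bar z}-t^2\eta_z\eta_{\bar z}+O(t^3),\qquad
\frac{|f_{\bar z}|^2}{J}=t^2|\eta_{\bar z}|^2+O(t^3),
\]
and all these terms vanish off the support of $\eta$. Since
$\int_\Omega\varphi\,\eta_{\bar z}\dz=0$, dividing \eqref{RS} by $t^2$ and
letting $t\to0$ gives the first inequality. The second follows from
$2|\varphi|\leqslant|h_z|^2+|h_{\bar z}|^2$. \qed

\subsection{A Twist That Lowers the Energy}\label{SecTwist}
In the annulus $\Omega=\{e^{s+i\theta}\colon 0<s<1\}$ consider
\[
h(e^{s+i\theta})=e^{i(\theta+\alpha s)},\qquad\alpha>0 .
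\]
Its Hopf product is $-(1+i\alpha)^2/(4z^2)$, so $h$ is Hopf harmonic. Choose a
smooth real function $\beta$ on $[0,1]$, equal to $0$ near $0$ and to $2\pi$
near $1$. Then $f(e^{s+i\theta})=e^{s+i(\theta+\beta(s))}$ is a change of
variables, and $H=h\circ f^{-1}=e^{i(\theta+\alpha s-\beta(s))}$. Computing the
energy in the conformal coordinates $(s,\theta)$, we find
\[
\E[H]-\E[h]=\pi\int_0^1\big[(\alpha-\beta')^2-\alpha^2\big]\,ds
=\pi\int_0^1(\beta')^2\,ds-4\pi^2\alpha .
\]
This is negative for large $\alpha$. The vertical trajectories here are the
spirals $\theta+\alpha s=\text{const}$, all of them cross-cuts. A homotopy
condition must therefore also be understood in \cite[Theorem 13.1]{IO}.

\end{document}
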